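# A short proof of the central limit theorem for multivariate lacunary systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Löbbe's central limit theorem for lacunary sums $\sum_{n\le N}f(M_nx)$ on the $d$-dimensional torus, with an improved error term. The heat flow turns any trigonometric polynomial into a continuous martingale, and Parseval's identity bounds the variance of its quadratic variation. For lacunary sums, Cauchy–Schwarz reduces this bound to the Diophantine count in the hypothesis. The proof needs no block decomposition, no step-function approximation and no fourth-moment estimate for lacunary sums. A separate section derives Löbbe's two laws of the iterated logarithm from the same construction.

## 1. Introduction

### Setting

The torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ carries Lebesgue measure, and $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the maximum norm. A *polynomial* is a real trigonometric polynomial with mean zero. Its *degree* is the largest $|j|_\infty$ among its frequencies $j$. Constants $C_q$ depend only on $q$.

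Let $M_1,M_2,\dots$ be nonsingular integer $d\times d$ matrices. Put $A_n=M_n^T$, and let $a_n$ be the operator norm of $A_n$ for $|\cdot|_\infty$. Throughout we assume the Hadamard gap condition of [L]: for some $q>1$,

$$|A_{n+k}j|_\infty\ge q^ka_n\qquad(n,k\ge1,\ \ j\in\mathbb Z^d,\ \ 0<|j|_\infty\le q^k).\tag{1}$$

Let $L(N,G)$ be the maximum, over $\nu\neq0$, of the number of pairs $(n,n')\in\{1,\dots,N\}^2$ such that

$$A_nj+A_{n'}j'=\nu\quad\text{for some }j,j'\in\mathbb Z^d\text{ with }0<|j|_\infty,|j'|_\infty\le G.\tag{2}$$

Let $f:\mathbb T^d\to\mathbb R$ and $\emptyset\ne J\subseteq\{1,\dots,d\}$. Fix the coordinates outside $J$, partition $[0,1]^J$ by a grid, and add the absolute values of the mixed differences of $f$ over the cells. Let $V_J(f)$ be the supremum of all such sums. As in [L], the Hardy–Krause variation is $V(f)=\sum_JV_J(f)$.

With $\Phi$ the standard normal distribution function, put

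$$S_Nf(x)=\sum_{n\le N}f(M_nx),\qquad \sigma_N=\|S_Nf\|_2,\qquad \Delta_N=\sup_t\big|\mathbb P(S_Nf\le t\sigma_N)-\Phi(t)\big|.$$

### Previous results

For $d=1$, Aistleitner and Berkes [AB] proved the central limit theorem under the condition $L(N,G)=o(N)$ and showed that this condition is optimal. Their work followed that of Kac, Salem–Zygmund and Gaposhkin. Conze, Le Borgne and Roger [CLR] treated products of toral automorphisms. For general matrices the result is the main theorem of [L].

**Theorem A** (Löbbe [L, Theorem 1.1]). *Let $f$ have mean zero and $V(f)<\infty$. Suppose that $\sigma_N^2\ge cN$ for some $c>0$ and all $N$.*

1. *If $L(N,G)=o(N)$ for each fixed $G$, then $\Delta_N\to0$.*
2. *If $0<\beta<1$ and $L(N,G_N)=O(N^\beta)$ for every sequence $G_N\le dN$, then for all sufficiently large $N$,*
$$\Delta_N\le C_q\,\frac{d^{1/5}(\log N)^{3/5}+\log d\,\log N}{N^{\min(1/8,\,(1-\beta)/5)}}.$$

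The only proof of Theorem A that I know is Löbbe's, which follows [AB]. It splits the indices into long blocks and buffer blocks, and replaces the block sums by dyadic step functions. It bounds their fourth moments through an exponential inequality and estimates three separate parts of their conditional variances. It then applies the martingale Berry–Esseen theorem of Heyde and Brown [HB]. The recent one-dimensional proofs of Frühwirth and Hauke-Treuer [FH] and of Aistleitner, Frühwirth and Prochno [AFP2] also use blocks, buffers and an approximating discrete martingale.

### What is new

We prove the following inequality without any of those steps.

**Theorem 1.** *Let $f$ have mean zero and $V(f)\le1$. For all integers $N,G\ge1$ and all $c>0$ with $\sigma_N^2\ge cN$,*

$$\Delta_N\le C_q\left(\frac{L(N,G)\log(2dG)}{c^2N}\right)^{1/5}+C_q\left(\frac{\log(2G)}{cG}\right)^{1/3}.$$

*Theorem 1 implies Theorem A.* Rescale $f$ so that $V(f)\le1$. For part 1, let $N\to\infty$ and then $G\to\infty$. For part 2, take $G=N$. This gives

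$$\Delta_N\le C\,(\log(2dN))^{1/5}\,N^{-(1-\beta)/5}\qquad(N\ge1),\tag{3}$$

where $C$ depends only on $q$, $c$ and $\sup_N N^{-\beta}L(N,N)$. For $N\ge2$ we have $\log(2dN)\le d\log(2N)$. So for large $N$ the right side of (3) is at most $d^{1/5}(\log N)^{3/5}N^{-(1-\beta)/5}$. ∎

The bound (3) removes the cap $1/8$ on the exponent in Theorem A, and its dependence on the dimension is only logarithmic.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4, which that proof does not use, gives the other two theorems of [L].

### Tools and credit

We use Parseval's identity, Young's inequality $\|a*b\|_{\ell^2}\le\|a\|_{\ell^{4/3}}\|b\|_{\ell^{4/3}}$, and Itô's formula. We also use two textbook facts about a continuous local martingale $m$ with $m_0=0$ [RY, §V.1 and §IV.4].

- **Time change** (Dambis, Dubins–Schwarz). If $\langle m\rangle_\infty=\infty$, then $m_t=W_{\langle m\rangle_t}$. Here $W$ is a Brownian motion in a filtration for which each $\langle m\rangle_t$ is a stopping time.
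- **Burkholder–Davis–Gundy.** $\mathbb E\sup_tm_t^4\le C\,\mathbb E\langle m\rangle_\infty^2$ with an absolute constant $C$.

Running Brownian motion through a harmonic or heat extension is a classical device of probabilistic Littlewood–Paley theory. See Bañuelos [B] and Lyons [Ly] for its use in laws of the iterated logarithm. The comparison of Brownian motion at a random and a fixed time, which produces the exponent $1/5$, is the idea behind [HB]. The contribution here is the estimate (5), together with Lemma 3, which shows that it captures the Diophantine hypothesis.

## 2. Normal approximation for an arbitrary polynomial

This section does not involve lacunarity. For a polynomial $P$, define

$$\mathcal E(P)=\sum_{\nu\ne0}\Big(\sum_{\lambda+\mu=\nu}\kappa(\lambda,\mu)\,|\hat P(\lambda)\hat P(\mu)|\Big)^2,\qquad \kappa(\lambda,\mu)=\frac{2|\lambda||\mu|}{|\lambda|^2+|\mu|^2}\le1,$$

where $\lambda,\mu$ run over the frequencies of $P$. This is an additive energy in which pairs of frequencies of very different sizes have little weight.

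**Proposition 2.** *For every real $F\in L^2(\mathbb T^d)$ with $\|F\|_2=1$ and every polynomial $P$,*

$$\sup_t|\mathbb P(F\le t)-\Phi(t)|\le C\big(\mathcal E(P)^{1/5}+\|F-P\|_2^{2/3}\big),$$

*where $C$ is an absolute constant.*

*Proof.* We may assume $P\neq0$.

**The martingale.** Let $X_0$ be uniform on $\mathbb T^d$, and let $B$ be an independent standard Brownian motion in $\mathbb R^d$. Then $X_t=X_0+B_t$ is uniform on $\mathbb T^d$ for each $t$. Let $H_s$ be the heat semigroup, so that $H_se_\lambda=e^{-2\pi^2|\lambda|^2s}e_\lambda$. Fix $T>0$. By Itô's formula,

$$m_t=H_{T-t}P(X_t)-H_TP(X_0)\qquad(0\le t\le T)$$

is a continuous martingale. Its quadratic variation at time $T$ is the bounded random variable

$$Q=\int_0^T|\nabla H_{T-t}P(X_t)|^2\,dt.\tag{4}$$

**The variance of $Q$.** Expanding the square gives

$$Q=\sum_{\lambda,\mu}\gamma_{\lambda\mu}\,\hat P(\lambda)\hat P(\mu)\,e_{\lambda+\mu}(X_0),$$

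where

$$\gamma_{\lambda\mu}=-4\pi^2(\lambda\cdot\mu)\int_0^Te^{-2\pi^2(|\lambda|^2+|\mu|^2)(T-t)}\,e_{\lambda+\mu}(B_t)\,dt .$$

Taking absolute values inside the integral shows $|\gamma_{\lambda\mu}|\le\kappa(\lambda,\mu)$.

For a fixed path $B$, this expansion is a Fourier series in $X_0$. Its constant term comes from $\lambda+\mu=0$, so it does not depend on $B$ and equals $v:=\mathbb EQ>0$. Parseval's identity in $X_0$ therefore gives

$$\mathbb E(Q-v)^2\le\mathcal E(P).\tag{5}$$

**Comparison with a Gaussian.** Continue $m$ beyond time $T$ by the increments of one coordinate of $B$. The time-change theorem then gives $m_T=W_Q$. We have

$$W_Q-W_v=\int_0^\infty(\mathbf 1_{u\le Q}-\mathbf 1_{u\le v})\,dW_u,$$

and this integral has quadratic variation $|Q-v|$. By Burkholder–Davis–Gundy and (5), $\mathbb E(W_Q-W_v)^4\le C\mathcal E(P)$.

Put $\varepsilon=\|F(X_T)-m_T\|_2$, so that $\varepsilon\le\|F-P\|_2+\|H_TP\|_2$. Since $v=\mathbb Em_T^2$, we have $|\sqrt v-1|\le\varepsilon$. The variable $Z=W_v/\sqrt v$ is standard normal, and

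$$F(X_T)-Z=(W_Q-W_v)+\big[(F(X_T)-m_T)+(\sqrt v-1)Z\big].$$

The bracket has $L^2$ norm at most $2\varepsilon$. Since $\Phi'\le1/2$, Markov's inequality gives, for every $\delta>0$,

$$|\mathbb P(F\le t)-\Phi(t)|\le\delta+\mathbb P(|F(X_T)-Z|>2\delta)\le\delta+\frac{C\mathcal E(P)}{\delta^4}+\frac{4\varepsilon^2}{\delta^2}.$$

Choose $\delta=\mathcal E(P)^{1/5}+\varepsilon^{2/3}$. Finally let $T\to\infty$, so that $\|H_TP\|_2\to0$. ∎

## 3. Proof of Theorem 1

We first bound the energy of a lacunary sum.

**Lemma 3.** *If $p$ is a polynomial of degree at most $G$, then*

$$\mathcal E(S_Np)\le C_q\,N\,L(N,G)\log(2dG)\,\|\hat p\|_{4/3}^4 .$$

*Proof.* Define $c_n(A_nj)=|\hat p(j)|$, and let $c_n=0$ off $A_n\mathbb Z^d$. Then $|\widehat{S_Np}|\le\sum_{n\le N}c_n$. Since $A_n$ is injective, $\|c_n\|_{4/3}=\|\hat p\|_{4/3}$.

If $c_n(\lambda)c_{n+k}(\mu)\ne0$ with $k\ge0$, then

$$\kappa(\lambda,\mu)\le\kappa_k:=\min\big(1,\,2\sqrt d\,Gq^{-k}\big).$$

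Indeed, when $\kappa_k<1$ we have $q^k>G$, so (1) gives $|\mu|\ge q^ka_n$. Also $|\lambda|\le\sqrt d\,Ga_n$ and $\kappa(\lambda,\mu)\le2|\lambda|/|\mu|$.

For each $\nu\ne0$, at most $L(N,G)$ pairs $(n,n')$ satisfy $(c_n*c_{n'})(\nu)\ne0$. By Cauchy–Schwarz,

$$\mathcal E(S_Np)\le\sum_{\nu\ne0}\Big(\sum_{n,n'\le N}\kappa_{|n-n'|}\,(c_n*c_{n'})(\nu)\Big)^2\le L(N,G)\sum_{n,n'\le N}\kappa_{|n-n'|}^2\,\|c_n*c_{n'}\|_2^2 .$$

Young's inequality gives $\|c_n*c_{n'}\|_2^2\le\|\hat p\|_{4/3}^4$. Finally, $\sum_{k\ge0}\kappa_k^2\le C_q\log(2dG)$. ∎

The remaining step is a routine truncation. Write $\Pi_Gf=\sum_{|j|_\infty\le G}\hat f(j)e_j$.

**Lemma 4.** *Let $f$ have mean zero and $V(f)\le1$. Then:*

- (a) $\|\hat f\|_{4/3}\le1$;
- (b) $\sum_{|j|_\infty\ge y}|\hat f(j)|^2\le1/y$ *for all real $y\ge1$*;
- (c) $\|S_N(f-\Pi_Gf)\|_2^2\le C_qN\log(2G)/G$.

*Proof.* We start with Zaremba's bound [Z]: for $j\neq0$ and $J=\{i:j_i\ne0\}$,

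$$|\hat f(j)|\le V_J(f)\prod_{i\in J}(2\pi|j_i|)^{-1}.\tag{6}$$

To prove it, let $g$ be the mixed difference of $f$ with step $1/k$ in the coordinates of $J$. The sum of $|g|$ over any translate of the grid $(k^{-1}\mathbb Z/\mathbb Z)^J$ is at most $V_J(f)$, because cutting the cells that straddle $0$ can only increase the sum. Integrating over the translates gives $k^{|J|}\|g\|_1\le V_J(f)$. Since $\hat g(j)=\hat f(j)\prod_{i\in J}(e^{2\pi\mathrm i j_i/k}-1)$, letting $k\to\infty$ proves (6).

(a) We have $\sum_{l\ne0}|2\pi l|^{-4/3}\le8(2\pi)^{-4/3}<1$. So the coefficients belonging to a given $J$ have $\ell^{4/3}$ norm at most $V_J(f)$. Now sum over $J$.

(b) We have $\sum_{l\ne0}(2\pi l)^{-2}=1/12$ and $\sum_{|l|\ge y}(2\pi l)^{-2}\le1/y$. So the sum in (b) is at most $\sum_JV_J(f)^2\,|J|\,12^{1-|J|}/y\le1/y$.

(c) Put $g=f-\Pi_Gf$, so that $\|g\|_2^2\le1/G$ by (b). For $k\ge0$,

$$\int g(M_nx)\,g(M_{n+k}x)\,dx=\sum_{A_nj+A_{n+k}j'=0}\hat g(j)\hat g(j').$$

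In this sum each of $j,j'$ determines the other. By (1), every nonzero solution has $\max(|j|_\infty,|j'|_\infty)\ge q^k$. Cauchy–Schwarz and (b) therefore bound the sum in absolute value by $\min(1/G,\,2q^{-k/2})$. Summing over $k$ and $n$ gives (c). ∎

*Proof of Theorem 1.* Apply Proposition 2 with $F=S_Nf/\sigma_N$ and $P=S_N(\Pi_Gf)/\sigma_N$. Lemmas 3 and 4 give

$$\mathcal E(P)\le C_q\frac{L(N,G)\log(2dG)}{c^2N},\qquad\|F-P\|_2^2\le C_q\frac{\log(2G)}{cG}.$$

This proves Theorem 1, and hence Theorem A. ∎

## 4. Supplement: the laws of the iterated logarithm

Put $\phi(N)=\sqrt{2N\log\log N}$ and $\Lambda(f)=\limsup_N|S_Nf|/\phi(N)$. For a half-open axis-parallel box $R\subseteq[0,1)^d$, put $\chi_R=\mathbf 1_R-\operatorname{vol}R$. The discrepancy is $D_N=\sup_R|S_N\chi_R|/N$. The star discrepancy $D_N^*$ is the same supremum over boxes with a corner at $0$. Let $L^*(N,G)$ count the pairs $n\ne n'$ in $\{1,\dots,N\}$ that satisfy (2) with $\nu=0$.

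**Theorem 5.** *Suppose that for every fixed $G$,*

$$\sum_k2^{-k}L(2^k,G)<\infty.\tag{7}$$

- (a) *If $f$ has mean zero, $V(f)<\infty$ and $\sigma_N^2/N\to\Sigma>0$, then $\Lambda(f)=\sqrt\Sigma$ a.e.*
- (b) *If $L^*(N,G)=o(N)$ for every fixed $G$, then almost everywhere*
$$\limsup_N\frac{ND_N}{\phi(N)}=\limsup_N\frac{ND_N^*}{\phi(N)}=\frac12 .$$

Theorems 1.2 and 1.3 of [L] are these statements under the stronger hypothesis $L(N,G)=O(N/(\log N)^{1+\varepsilon})$. They extend the one-dimensional results of [A] and [AFF]. By [AFP1], the exponent $1+\varepsilon$ cannot be replaced by $1-\varepsilon$.

In this section constants may depend on $q$, $d$ and the functions under consideration. Note that $a_1\ge1$, and that (1) gives $a_{n+1}\ge qa_n$.

### Polynomials

**Lemma 6.** *Assume (7). Let $p$ be a polynomial, and let $s_-$ and $s_+$ be the lower and upper limits of $\|S_Np\|_2/\sqrt N$. If $s_->0$, then $s_-\le\Lambda(p)\le s_+$ a.e.*

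*Proof.* Let $G$ be the degree of $p$, and let $\Gamma_n$ be the set of frequencies of $p\circ M_n$. By (1), $\Gamma_n$ and $\Gamma_{n+k}$ are disjoint when $q^k>G$, so $s_+<\infty$.

For $\lambda\in\Gamma_n$ we have $|\lambda|\le Cq^{n-N}a_N$ if $n\le N$, and $|\lambda|\ge q^{n-N}a_N$ if $q^{n-N}>G$. Hence, uniformly in $N$,

$$\sum_{n\le N}\sum_{\lambda\in\Gamma_n}\frac{|\lambda|}{a_N}\le C,\qquad\sum_{n\ge N}\sum_{\lambda\in\Gamma_n}e^{-|\lambda|^2/a_N^2}\le C.\tag{8}$$

The series $U_s=\sum_{n\ge1}H_s(p\circ M_n)$ converges with all its derivatives, locally uniformly in $s>0$. So $m_t=U_{1-t}(X_t)-U_1(X_0)$ is a continuous martingale on $[0,1)$. Put $t_N=1-a_N^{-2}$ and $\tau_N=\langle m\rangle_{t_N}$.

*Step 1: the martingale follows the partial sums.* Let $t_N\le t\le t_{N+1}$. For the terms with $n\le N$, use

$$|H_{1-t}e_\lambda(X_t)-e_\lambda(X_1)|\le2\pi^2|\lambda|^2a_N^{-2}+2\pi|\lambda|\,|B_1-B_t|.$$

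For the terms with $n>N$, use $|H_{1-t}e_\lambda|\le e^{-|\lambda|^2/a_{N+1}^2}$. By (8),

$$|m_t-S_Np(X_1)|\le C(1+Z_N),\qquad Z_N=a_N\sup_{t_N\le u\le1}|B_1-B_u|.$$

The $Z_N$ are identically distributed and square integrable. Borel–Cantelli therefore gives

$$\sup_{t_N\le t\le t_{N+1}}|m_t-S_Np(X_1)|=o(\sqrt N)\quad\text{a.s.}\tag{9}$$

*Step 2: the quadratic variation.* Let $Q_N$ be the variable (4) for $P=S_Np$ and $T=1$. Then $\sqrt{\tau_N}$ and $\sqrt{Q_N}$ are the $L^2(0,1)$ norms of

$$t\mapsto\mathbf 1_{t\le t_N}\nabla U_{1-t}(X_t)\qquad\text{and}\qquad t\mapsto\nabla H_{1-t}S_Np(X_t).$$

These functions differ by the terms $n\le N$ on $(t_N,1)$ and by the terms $n>N$ on $(0,t_N)$. A character $e_\lambda$ contributes norm at most $2\pi|\lambda|/a_N$ in the first case, and at most $e^{-2\pi^2|\lambda|^2/a_N^2}$ in the second. By (8), $|\sqrt{\tau_N}-\sqrt{Q_N}|\le C$. Also $\|H_1S_Np\|_\infty\le C$, so $\sqrt{\mathbb EQ_N}=\|S_Np\|_2+O(1)$.

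By (5) and Lemma 3, $\operatorname{Var}(Q_N/N)\le CL(N,G)/N$. Since $L$ is nondecreasing in $N$, (7) makes this summable along $N=\lceil\theta^k\rceil$ for each $\theta>1$. Along that sequence, $(Q_N-\mathbb EQ_N)/N\to0$ a.s. Since $\tau_N$ is nondecreasing, letting $\theta\downarrow1$ gives

$$s_-^2\le\liminf\tau_N/N\le\limsup\tau_N/N\le s_+^2\quad\text{a.s.}\tag{10}$$

*Step 3: time change.* By (10), $\tau_N\to\infty$, so $m_t=W_{\langle m\rangle_t}$ for a Brownian motion $W$. By (9), $W_u=S_Np(X_1)+o(\sqrt N)$ uniformly for $\tau_N\le u\le\tau_{N+1}$. Khinchin's law states that $\limsup_{u\to\infty}|W_u|/\phi(u)=1$ a.s. Together with (10), this proves the lemma, because $X_1$ is uniform. ∎

### Remainders

We control the remainders by Riesz products and chaining, as do Takahashi [T] and Philipp [P].

**Lemma 7.** *If $g$ is a polynomial of degree at most $2^h$, where $h\ge1$, and if $r\ge4$, then*

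$$\Big\|\max_{N\le2^k}|S_Ng|\Big\|_r\le C_qh\big(\sqrt{r2^k}\,\|g\|_2+2^{k/4}r\|g\|_\infty\big).$$

*Proof.* Assume $g\ne0$. Let $\ell\le C_qh$ be the least integer with $q^\ell>2^{h+2}$. Let $I$ be a finite set of indices in one residue class modulo $\ell$.

Consider a sum $\sum_{n\in I}A_nj_n$ with $|j_n|_\infty\le2^{h+1}$. It vanishes only if every $j_n$ is zero. This is clear if only one term is nonzero. Otherwise, let $n$ be the largest index with $j_n\ne0$. By (1), that term has maximum norm at least $q^\ell a_{n-\ell}$, while the earlier terms total at most $2^{h+2}a_{n-\ell}$.

Put $Y=\sum_{n\in I}g\circ M_n$. We have $e^y\le1+y+y^2$ for $|y|\le1$. So for $|t|\,\|g\|_\infty\le1$,

$$\mathbb Ee^{tY}\le\mathbb E\prod_{n\in I}(1+tg+t^2g^2)\circ M_n=(1+t^2\|g\|_2^2)^{|I|}.$$

Take $1/t=\|g\|_\infty+\sqrt{|I|/r}\,\|g\|_2$. Then $\mathbb Ee^{t|Y|}\le2e^r$. The inequality $|y|^r\le(r/(et))^re^{t|y|}$ now gives $\|Y\|_r\le2r/t$. Adding the $\ell$ residue classes, we find that a sum over any $2^l$ consecutive indices has $L^r$ norm at most $2\ell(\sqrt{r2^l}\|g\|_2+r\|g\|_\infty)$.

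For $N\le2^k$, the set $\{1,\dots,N\}$ is a disjoint union of dyadic intervals, with at most one of each length $2^l$. Taking the maximum over the $2^{k-l}$ intervals of that length costs a factor $2^{(k-l)/r}\le2^{(k-l)/4}$ in $L^r$. Summing over $0\le l\le k$ proves the lemma. ∎

**Lemma 8.** *Let $K\ge2$, and let $\mathcal F_k$ be a set of at most $K^k$ functions for each $k\ge1$. Suppose that each $f\in\mathcal F=\bigcup_k\mathcal F_k$ has polynomial approximants $f_h$ $(h\ge1)$ of degree at most $2^h$, with*

$$\|f-f_h\|_2\le K2^{-h/2},\qquad\|f_h\|_\infty\le Kh^d,\qquad\#\{f_h:f\in\mathcal F\}\le K^h.$$

*Then for each $h$, with $C=C(q,d,K)$,*

$$\limsup_{k\to\infty}\ \max_{f\in\mathcal F_k}\ \max_{N\le2^k}\frac{|S_N(f-f_h)|}{\phi(2^{k-1})}\le C2^{-h/4}\quad\text{a.e.}$$

*Proof.* Fix an integer $b$ with $2^{b/2}\ge4K$. For large $k$, write

$$f-f_h=(f-f_{bk})+\sum_{h<i\le bk}(f_i-f_{i-1}).$$

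Each $M_n$ preserves Lebesgue measure. So the double maximum of $|S_N(f-f_{bk})|$ has expectation at most $K^k\,2^k\,K2^{-bk/2}\le K2^{-k}$. It therefore tends to zero a.e.

Put $r=2\log k$. For each $i$ there are at most $K^{2i}$ differences $f_i-f_{i-1}$. Apply Lemma 7 to them with exponent $ri$. Taking the maximum over them costs a factor $K^{2/r}\le K$ in $L^{ri}$. Hence the double maximum of $|S_N(f_{bk}-f_h)|$ has $L^r$ norm at most

$$C\sum_{h<i\le bk}i\big(\sqrt{ri2^k}\,2^{-i/2}+2^{k/4}r\,i^{d+1}\big)\le C2^{-h/4}\sqrt{2^k\log k}+o(2^{k/2}).$$

By Markov's inequality, it exceeds $e$ times this bound with probability at most $e^{-r}=k^{-2}$. Borel–Cantelli completes the proof. ∎

### Proof of Theorem 5

We have $\sum_{0<|l|\le2^h}|2\pi l|^{-1}\le h$. So (6) and Lemma 4(b) give, for $f$ of mean zero,

$$\|\Pi_{2^h}f\|_\infty\le V(f)h^d,\qquad\|f-\Pi_{2^h}f\|_2\le V(f)2^{-h/2}.\tag{11}$$

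(a) Take $\mathcal F_k=\{f\}$ and $f_h=\Pi_{2^h}f$. Lemma 8 gives $\Lambda(f-f_h)\le C2^{-h/4}$ a.e. By Lemma 4(c), the limits $s_\pm$ associated with $f_h$ both tend to $\sqrt\Sigma$ as $h\to\infty$. Apply Lemma 6 to $f_h$ and let $h\to\infty$.

(b) For a polynomial $p$ of degree $G$, at most $L^*(N,G)$ of the pairs $p\circ M_n$, $p\circ M_{n'}$ with $n\ne n'$ fail to be orthogonal. Thus $\|S_Np\|_2^2/N\to\|p\|_2^2$, and Lemma 6 gives $\Lambda(p)=\|p\|_2$ a.e.

Let $\mathcal F_k$ consist of the functions $\chi_R$ for which $R$ has all endpoints in $2^{-k}\mathbb Z$. For $f=\chi_R$, put $f_h=\Pi_{2^h}\chi_{R'}$, where $R'$ is obtained by rounding the endpoints of $R$ down to $2^{-h}\mathbb Z$. We have $V(\chi_{R'})\le3^d$ and $\operatorname{vol}(R\triangle R')\le2d\,2^{-h}$. By (11), Lemma 8 applies with $K=9^d$.

Every box lies between two boxes with endpoints in $2^{-k}\mathbb Z$ whose volumes differ by at most $2d\,2^{-k}$; the inner one may be empty. So for $2^{k-1}<N\le2^k$,

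$$ND_N\le\max_{f\in\mathcal F_k}|S_Nf|+2d.$$

For fixed $h$ there are finitely many $f_h$, and each satisfies $\Lambda(f_h)=\|f_h\|_2\le1/2$ a.e. Lemma 8 now gives $\limsup ND_N/\phi(N)\le1/2+C2^{-h/4}$ a.e. Letting $h\to\infty$ proves the upper bound.

For the lower bound, take $f=\chi_R$ with $R=[0,\tfrac12)\times[0,1)^{d-1}$. Then $ND_N\ge ND_N^*\ge|S_Nf|$. Almost everywhere $\Lambda(f)\ge\|f_h\|_2-C2^{-h/4}$, and the right side tends to $\|f\|_2=1/2$. ∎
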